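# Level spacing statistics of Fermi systems with a momentum cutoff: the Poisson regime and its cross-over scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study chiral spinless fermions with $g_4$ interactions in the Hilbert space restricted by a momentum cutoff $\Lambda$. We treat one dimension ($n=1$) and a flat bidimensional Fermi surface with $n$ transverse momenta. The couplings are arbitrary bounded numbers plus an arbitrarily weak Gaussian noise. Bosonization is exact as long as the total momentum $P$ is at most $\Lambda$. We prove that the level spacing statistics are Poissonian in a parametrically larger range, for $P$ up to any fixed fraction less than one of
$$P_*=\frac{\Lambda\log(n\Lambda)}{4\log\log\Lambda}.$$
Below $P_*$, bosonization gives almost every level with an error much smaller than the many-body level spacing, and we find the exact exponent of this error. Above $P_*$ this exponential accuracy is lost, so the constant $1/4$ is sharp for the bosonization of individual levels. We do not prove G.O.E. statistics above $P_*$.

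## 1 Introduction

Level spacing statistics are a standard test of integrability for correlated electrons [2]. Mélin [1] asked what this test gives when a bosonizable Fermi system is confined to the orbitals within $\Lambda$ of the Fermi surface. The truncated densities are then no longer bosons, and the exact solution is lost.

From matrices of size about $10^3$, he found in one dimension Poisson statistics at low energy, and G.O.E. or intermediate statistics at higher energy. A heuristic argument gave a cross-over scale linear in $\Lambda$. In two dimensions he found Poisson statistics when diagonal and off-diagonal interactions are comparable. Di Stasio and Zotos [3] saw a similar low-energy tendency in a lattice model. A later study of the transition to chaos for chiral fermions is [4].

These questions are hard to settle analytically because the level spacing is exponentially small. For $P\le\Lambda$ the cutoff is invisible. This is the stable range, which also underlies the moment formula of Diaconis and Shahshahani [5]. Rigorous approximate bosonization, as in [6], has errors that are inverse powers of the particle number.

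Poisson statistics have been proved for classical spin systems [7, 8]. The closest quantum result is that of De Roeck and Hannani [9] for the Quantum Sun model, which holds far below the conjectured transition of that model. We know of no proof for the Hamiltonians of [1] when the cutoff is active, and of no determination of the scale at which it starts to move the levels.

In this paper we prove the Poisson law for the $g_4$ model with cutoff and determine that scale. Let $D$ be the number of boson states in a momentum sector, so that the level spacing is $D^{-1+o(1)}$. We show that the cutoff displaces a typical boson state in energy by
$$D^{-P_*/P+o(1)}.$$
Three estimates lead to this law. A vertex operator formula bounds from above the weight of a boson state outside the cutoff. Pieri's rule gives a matching lower bound. An average over the couplings of the unoccupied modes then converts these weights into level shifts.

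Section 2 contains the one-dimensional model and all the proofs, written for $n$ coupled branches. Section 3 applies them to the flat Fermi surface.

## 2 Level spacing statistics of 1D chiral fermions in the $\Lambda$-restricted Hilbert space

### 2.1 Bosonization and statement of the result

Momenta are in units of $2\pi/L$. We take $n$ right-moving branches $j\in\mathbb Z_n$, with orbitals $k\in\mathbb Z+\frac12$. The Fermi sea fills $k<0$, and each branch has the particle number of the sea. A fermion configuration of one branch is a Young diagram $\mu$, with occupied momenta $\mu_i-i+\frac12$.

For a mode $\alpha=(q,p)$, with $q\ge1$ and $p\in\mathbb Z_n$, put
$$\rho_{q,j}=\sum_k c^\dagger_{k+q,j}c_{k,j},\qquad a_\alpha^\dagger=\frac1{\sqrt{nq}}\sum_j e^{2\pi ipj/n}\rho_{q,j}.$$
The $a_\alpha$ are canonical bosons, and their occupation states $|m\rangle$, $m=(m_\alpha)$, form an orthonormal basis [10]. We work in the sector spanned by
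$$\Omega=\Big\{m:\ \sum_\alpha q\,m_\alpha=P,\quad \sum_\alpha p\,m_\alpha=P_\perp \bmod n\Big\},\qquad D=|\Omega| .$$
Only modes with $q\le P$ occur, and sums over $\alpha$ are restricted to them. The kinetic energy is the constant $v_FP$, which we drop. The Hamiltonian and its levels are
$$H=\sum_\alpha q\,g_\alpha\,a_\alpha^\dagger a_\alpha,\qquad E_m=\sum_\alpha q\,g_\alpha m_\alpha,\qquad g_\alpha=\bar g_\alpha+\sigma\xi_\alpha. \tag{1}$$
The $\bar g_\alpha$ are deterministic and uniformly bounded, for example $g_0e^{-q/\Lambda}$. The $\xi_\alpha$ are independent standard Gaussians, and $\sigma>0$ is fixed but arbitrarily small.

Let $\Lambda\le\Lambda'$ be integers. Let $\Pi$ project on the states in which all orbitals $k>\Lambda$ are empty and all orbitals $k<-\Lambda'$ are filled, and let $Q=1-\Pi$. As in [1], one may take $\Lambda'>\Lambda$ to break particle-hole symmetry. The restricted Hamiltonian is
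$$H_\Lambda=\Pi H\Pi\quad\text{on }\operatorname{Ran}\Pi .$$
The lowering operators $\rho_{q,j}^\dagger$ preserve $\operatorname{Ran}\Pi$. Hence $H_\Lambda$ is exactly (1) with each density replaced by the truncated density of [1].

All limits are taken as $P\to\infty$ with $n=o(P)$ and any $P_\perp$. Define
$$\Lambda_*=\frac{4P\log\log P}{\log(nP)}. \tag{2}$$
A property holds for *almost all* $m$ if the expected number of exceptions in $\Omega$ is $o(D)$.

**Theorem.** *Fix $\kappa,\delta>0$.*

*(a) If $\Lambda\ge\kappa\Lambda_*$, then for almost all $m$, $H_\Lambda$ has a level within $D^{-\kappa+\delta}$ of $E_m$.*

*(b) If $\Lambda\ge\kappa\Lambda_*$ and $\kappa>1$, then $H_\Lambda$ has $(1-o(1))D$ levels, and almost every $|m\rangle$ has overlap $1-o(1)$ with an eigenvector. For every $s>0$, the fraction of level spacings of $H_\Lambda$ exceeding $s$, after the unfolding (7), tends to $e^{-s}$ in probability.*

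*(c) If $P^{4/5}\le\Lambda\le\kappa\Lambda_*$ and $\kappa\ge1$, then for almost all $m$, $H_\Lambda$ has no level within $D^{-\kappa-\delta}$ of $E_m$.*

Part (b) concerns the spectrum of a single sample. No average over the couplings is taken.

### 2.2 Temperature and typical boson states

Define the temperature $T$ by $\sum_\alpha q/(e^{q/T}-1)=P$, and put $B=nT$. Comparison with integrals gives
$$T\to\infty,\qquad P\sim\frac{\pi^2}{6}BT,\qquad B\asymp\sqrt{nP}.$$
In the *thermal ensemble* the $m_\alpha$ are independent, with $\operatorname{Prob}(m_\alpha\ge r)=e^{-qr/T}$. Conditioned on $\Omega$, this law is uniform. This conditioning device is due to Fristedt [11]. For each integer $r\ge1$,
$$\langle(qm_\alpha/T)^r\rangle\le C_r(1+q/T)^re^{-q/T}, \tag{3}$$
and the sum of the right side over $\alpha$ is $O(B)$. We call a quantity *negligible* if it is $O(P^{-A})$ for every $A$.

**Lemma 1.** *(i) $\log D\sim2P/T\asymp B$.*

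*(ii) Take a fixed number of independent samples, and let $Y_\alpha$ depend only on their occupations of the mode $\alpha$. Suppose that $\sum_\alpha\langle|Y_\alpha|^r\rangle=O(B)$ in the thermal ensemble for each integer $r\ge2$. Then, for uniform samples from $\Omega$,*
$$\Big|\sum_\alpha(Y_\alpha-\langle Y_\alpha\rangle)\Big|\le B^{2/3}$$
*outside an event of negligible probability.*

*Proof.* The thermal momentum $P'=\sum qm_\alpha$ has mean $P$ and variance $\asymp BT^2$. By (3) and the Berry–Esseen theorem, its distribution function is Gaussian up to $O(B^{-1/2})$. So for a large constant $C$, the event $P-CT\le P'<P$ has probability at least $B^{-1/2}$.

Adding one boson of suitable $(q,p)$ maps this event into $\Omega$. The map is at most $nP$-to-one, and it lowers probabilities by a factor at most $e^C$. Thus
$$\operatorname{Prob}(\Omega)\ge P^{-O(1)}. \tag{4}$$
Now $D=\operatorname{Prob}(\Omega)\,e^{P/T}\prod_\alpha(1-e^{-q/T})^{-1}$, and the logarithm of the product is $\sim\pi^2B/6$. This gives (i).

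In (ii), Rosenthal's inequality bounds the $r$-th absolute thermal moment of the sum by $C_rB^{r/2}$. The exceptional event is therefore negligible, and by (4) it remains so after conditioning. ∎

In particular, every power of $P$ is $D^{o(1)}$. Put $y=P/\Lambda_*$. Then $y\asymp\log P/\log\log P$ and $\log B\sim\frac12\log(nP)$. The definition (2) is chosen so that
$$\frac{\Lambda_*\log B}{T\log y}\sim\log D. \tag{5}$$

Fix a small $\theta>0$, and set
$$q_\pm=(1\pm\theta)T\log y,\qquad q_1=T\log^2P,\qquad \Phi(m)=\sum_\alpha(1-2^{-m_\alpha}).$$
We call $m\in\Omega$ *typical* if it has the following four properties.

- **(T1)** $qm_\alpha\le q_1$ for all $\alpha$. Hence no boson has $q>q_1$, and $\sum m_\alpha\le2B\log^3P$.
- **(T2)** $\sum_{q>q_+}qm_\alpha\le\Lambda_*y^{-\theta/2}$.
- **(T3)** At least $B/y$ modes with $q_-\le q\le2q_-$ are occupied.
- **(T4)** $|\Phi(m)-\langle\Phi\rangle|\le B^{2/3}$.

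The atypical states form a negligible fraction of $\Omega$. For (T1), use a union bound and (4). For the other three, use Lemma 1: the thermal mean is $O(\Lambda_*y^{-\theta}\log y)$ in (T2), and is $\asymp By^{\theta-1}$ in (T3).

We shall also use that, for $m\ne m'$, the Gaussian variable $E_m-E_{m'}$ has variance at least $\sigma^2$. Therefore
$$\operatorname{Prob}(|E_m-E_{m'}|\le\eta)\le\eta/\sigma. \tag{6}$$

### 2.3 Level spacing statistics in the unrestricted Hilbert space

Let $\bar E=\sigma\sum q\xi_\alpha\langle m_\alpha\rangle$ and $V=\sigma^2\sum q^2\operatorname{Var}m_\alpha\asymp BT^2$, with thermal means and variances. Write
$$X_m=\frac{E_m-\bar E}{\sqrt V}=d_m+w_m\cdot\xi,\qquad (w_m)_\alpha=\frac{\sigma q\,(m_\alpha-\langle m_\alpha\rangle)}{\sqrt V}.$$
Here $d_m=V^{-1/2}\sum q\bar g_\alpha m_\alpha=O(\sqrt B)$. With $\gamma$ the standard Gaussian density, the smooth density of states and the unfolded energy are
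$$\nu(x)=\frac1D\sum_{m\in\Omega}\gamma(x-d_m),\qquad e(E)=D\int_{-\infty}^{(E-\bar E)/\sqrt V}\nu(x)\,dx. \tag{7}$$

**Proposition 1.** *For every $s>0$, the fraction of spacings of the points $e(E_m)$ that exceed $s$ tends to $e^{-s}$ in probability.*

*Proof.* We use the factorial moment method of [7, 8]. Let $J=\{x:\nu(x)\ge1/P\}$. Then $|J|\le P$, and $\int_J\nu\to1$ because $d_m=O(\sqrt B)$. For $x\in J$, let
$$I(x)=\Big\{x':0<D\int_x^{x'}\nu\le s\Big\}.$$
Since $|\nu'|\le1$, this interval has length at most $2sP/D$.

Let $Z_m$ be the number of $m'$ with $X_{m'}\in I(X_m)$, and put
$$M_k=\frac1D\sum_{m:\,X_m\in J}Z_m(Z_m-1)\cdots(Z_m-k+1).$$
We show that $\mathbb E M_k^b\to s^{kb}$ for $b=1,2$ and all $k\ge0$. Then $M_k\to s^k$ in probability, and the Bonferroni inequalities show that the fraction of $m$ with $Z_m=0$ tends to $e^{-s}$.

The quantity $D^b\,\mathbb EM_k^b$ is a sum of probabilities indexed by $b$ groups $(m^0,\dots,m^k)$, with distinct members inside each group. Let $u$ be the rank of the $bk$ differences $m^i-m^0$. Linearly independent integer vectors have Gram determinant at least one, and multiplying their coordinates by $q\ge1$ preserves this. Hence each probability is at most
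$$(P^{O(1)}/D)^u. \tag{8}$$

*Tuples with $u<bk$.* Choose $u$ differences forming a basis. Call *free* the corresponding $u$ members together with the $b$ base points. Every other member is a rational combination of the free ones. By Cramer's rule there are only $P^{O(1)}$ possible tables of coefficients.

For a non-free member, the coefficients sum to one over its own group and to zero over the other group. They cannot all be non-negative integers, since it would then equal another member of its group. So some free member has a coefficient outside $\{0,1,2,\dots\}$. Consequently there is no mode in which that member has occupation one and all other free members have occupation zero.

Each mode with $T\le q\le2T$ shows this pattern with thermal probability bounded below. By Lemma 1, only a negligible fraction of the $D^{u+b}$ choices of free members avoids it. With (8), these tuples make a negligible contribution to $\mathbb EM_k^b$.

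*Tuples with $u=bk$.* By Lemma 1, the Gram matrix of the vectors $w_m$ is $1+O(B^{-1/3})$ for all but a negligible fraction of all tuples. Tuples with this property have distinct members and full rank. The others are disposed of by (8).

For a tuple with this property, the joint density of the $X_m$ is $(1+o(1))\prod\gamma(x_i-d_{m^i})$ plus a uniformly negligible term. To see this, treat separately the cases where the deviation from the mean is smaller or larger than $\log P$. The integration region has volume at most $P^{O(1)}D^{-bk}$. We may therefore drop the negligible term and extend the sum to all tuples. The sum becomes $\prod D\nu(x_i)$, whose integral is $(Ds^k\int_J\nu)^b$. ∎

### 2.4 Boson states and the momentum cutoff

Let $K$ be the span of the states $|m\rangle$, $m\in\Omega$, with no boson above $q_1$. We write $\psi_\perp$ for the component of $\psi$ orthogonal to $K$, and $\psi_m=\langle m|\psi\rangle$.

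**Lemma 2.** *For large $P$ the following hold.*

*(i) If $\Lambda\ge P^{4/5}$, then $\|\varphi\|\le2\|\varphi_\perp\|$ for all $\varphi\in\operatorname{Ran}Q$.*

*(ii) If $\Lambda\ge\kappa\Lambda_*$ and $m$ is typical, then $\|Q|m\rangle\|^2\le D^{-(1-2\theta)\kappa+o(1)}$.*

*(iii) If $\Lambda\le\kappa\Lambda_*$ and $m$ is typical, there is a deterministic set $\mathcal A(m)\subset\Omega\setminus\{m\}$ of size $D^{o(1)}$ such that*
$$|\psi_m|^2\le D^{\kappa/(1-\theta)+o(1)}\sum_{m'\in\mathcal A(m)}|\psi_{m'}|^2\qquad\text{for all }\psi\in\operatorname{Ran}\Pi .$$

*Proof.* The vertex operator representation of a fermion bilinear [12] gives, for $t>0$,
$$\sum_ke^{tk}\|c_{k,j}\psi\|^2=\frac1{2\sinh(t/2)}\int_0^{2\pi}\frac{d\omega}{2\pi}\,\Big\|\exp\Big(\sum_{q\ge1}e^{iq\omega}\,\frac{2\sinh(qt/2)}{q}\,\rho_{q,j}^\dagger\Big)\psi\Big\|^2 .$$
The sum $\sum_ke^{-tk}\|c^\dagger_{k,j}\psi\|^2$ over holes obeys the same formula with $\rho\to-\rho$. A configuration outside the cutoff contributes at least $e^{t\Lambda}$ to one of these $2n$ sums. Therefore
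$$\|Q\psi\|^2\le\frac{2n}{t}\,e^{-t\Lambda}\sup\|e^{A}\psi\|^2,\qquad A=\sum_\alpha u_\alpha a_\alpha. \tag{9}$$
The supremum is over the phases of the $u_\alpha$, whose moduli satisfy
$$|u_\alpha|^2=\frac{4\sinh^2(qt/2)}{nq}\le\frac{e^{qt}}{n}\min(t,\,qt^2). \tag{10}$$

(i) Take $t=1/q_1$. On states of momentum at most $P$ with no boson above $q_1$, Cauchy–Schwarz gives
$$\|A\|^2\le P\sum_{\alpha:\,q\le q_1}|u_\alpha|^2/q\le eP/q_1 .$$
These states form a subspace invariant under $A$. So for a unit vector $\psi\in K$,
$$\|Q\psi\|^2\le2nq_1\exp\Big(-\frac{\Lambda-2\sqrt{ePq_1}}{q_1}\Big)\to0,$$
because $q_1=O(\sqrt P\log^2P)$. Taking adjoints, the projection of $\varphi\in\operatorname{Ran}Q$ on $K$ has norm at most $\|\varphi\|/2$. This proves (i).

(ii) On an occupation state,
$$\|e^A|m\rangle\|^2=\prod_\alpha\sum_r\binom{m_\alpha}{r}\frac{|u_\alpha|^{2r}}{r!}\le\prod_\alpha(1+|u_\alpha|^2)^{m_\alpha}.$$
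Take $t=(1-2\theta)\log B/(T\log y)$. Then $t/n\le B^{-1}\log B$ and $q_+t\le(1-\theta)\log B$.

For $q\le q_+$, (10) gives $|u_\alpha|^2\le B^{-\theta}\log B$. By (T1), these modes contribute $o(B)$ to the logarithm of the product. For $q>q_+$ we have $\log(1+|u_\alpha|^2)\le2qt$. By (T2) and (5), these modes also contribute $o(B)$. Finally, $t\Lambda\ge((1-2\theta)\kappa-o(1))\log D$ by (5), and (9) gives the claim.

(iii) Let $\ell=\lfloor\kappa\Lambda_*/q_-\rfloor+1$, which is $o(B/y)$. By (T3), we can remove one boson from each of $\ell$ distinct modes with $q_-\le q\le2q_-$. Call the remaining state $|r\rangle$. The removed momentum $k$ satisfies $\Lambda<k\le3\kappa\Lambda_*$.

Now take
$$A^\dagger=\sum_q\frac{\rho_{q,0}}q=\sum_\alpha\frac{a_\alpha^\dagger}{\sqrt{nq}},$$
and let $h_k$ be the part of $e^{A^\dagger}$ that raises the momentum by $k$. On branch $0$ this is multiplication by the complete symmetric function of degree $k$. By Pieri's rule [13], it adds $k$ boxes to the Young diagram, no two in the same column. The first row then has length at least $k>\Lambda$. So $\chi=h_k|r\rangle$ is orthogonal to $\operatorname{Ran}\Pi$.

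Let $\mathcal A(m)$ be the part of the support of $\chi$ in $\Omega\setminus\{m\}$. Its size is at most the number of boson states of momentum $k$, which is at most
$$\inf_{\beta>0}e^{\beta k+n\pi^2/(6\beta)}=e^{\pi\sqrt{2nk/3}}=D^{o(1)} .$$
By (5), the coefficient of $|m\rangle$ satisfies
$$|\chi_m|^2\ge(2nq_-)^{-\ell}=D^{-\kappa/(1-\theta)+o(1)} .$$
Put $U=[A,A^\dagger]\le1+\log P$. By (T1),
$$\|\chi\|^2\le\|e^{A^\dagger}|r\rangle\|^2=e^U\|e^A|r\rangle\|^2\le\exp\Big(U+2\sqrt{U\textstyle\sum m_\alpha}\Big)=D^{o(1)} .$$
The claim follows from $\langle\chi|\psi\rangle=0$ and Cauchy–Schwarz. ∎

### 2.5 Level spacing statistics with $g_4$ interactions in the $\Lambda$-restricted Hilbert space

Let $\psi^i$ be an orthonormal eigenbasis of $H_\Lambda$, with levels $\varepsilon_i$. The weight of a boson state near its unrestricted energy is
$$W_m(\eta)=\sum_{i:\,|\varepsilon_i-E_m|\le\eta}|\psi^i_m|^2 .$$

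**Proposition 2.** *Fix $0<\delta<\kappa$, and take $\theta$ small enough. Uniformly over typical $m$:*

*(i) if $\Lambda\ge\kappa\Lambda_*$, then $\mathbb E\,W_m(D^{-\kappa+\delta})\to1$;*

*(ii) if $P^{4/5}\le\Lambda\le\kappa\Lambda_*$, then $\mathbb E\,W_m(D^{-\kappa-\delta})\to0$.*

Using $\Pi|m\rangle$ as a trial vector would only give the accuracy $D^{-\kappa/2}$. We reach $D^{-\kappa}$ by spectral averaging, in the spirit of Simon and Wolff [14], along a direction that leaves $E_m$ fixed.

*Proof.* Let $v$ be the unit vector whose components are equal and positive on the modes with $q>q_1$, and zero elsewhere. Write $\xi=\xi'+\tau v$, where $\tau$ is a standard Gaussian independent of $\xi'$. Then $H=H'+\tau N$, and both terms are diagonal in the boson basis. The operator $N$ vanishes on $K$ and satisfies $\sigma/P\le N\le\sigma P$ on $K^\perp$. In particular, $E_m$ does not depend on $\tau$.

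Condition on $\xi'$. With probability tending to one, $\|H'\|\le P^{O(1)}$. For the given width $\eta\le1$, define
$$M(\tau)=H'+\tau N-E_m-i\eta,\qquad G(\tau)=\langle m|\Pi\,(\Pi M(\tau)\Pi)^{-1}\Pi|m\rangle,\qquad F=\eta\operatorname{Im}G .$$
On $\operatorname{Im}\tau\le0$, the function $G$ is analytic and $|G|\le1/\eta$. For real $\tau$,
$$F(\tau)=\sum_i|\psi^i_m|^2\frac{\eta^2}{(\varepsilon_i-E_m)^2+\eta^2}\in[0,1],$$
so that $W_m\le2F$ and $1-W_m\le2(1-F)$.

By Poisson's formula, $F(-i)$ is the average of $F(\tau)$ against the Cauchy density. The Gaussian density is at most twice the Cauchy density. Hence
$$\mathbb E_\tau W_m\le4F(-i),\qquad \mathbb E_\tau(1-W_m)\le4(1-F(-i)). \tag{11}$$

Set $\tau=-i$ from now on, and let $w=(\Pi M\Pi)^{-1}\Pi|m\rangle$. Then
$$G=w_m,\qquad \operatorname{Im}G=\langle w|(N+\eta)w\rangle,\qquad Mw=|m\rangle+\varphi\quad\text{with }\varphi\in\operatorname{Ran}Q. \tag{12}$$
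Since $M$ is diagonal and $|m\rangle\in K$, we have $\varphi_\perp=Mw_\perp$. Lemma 2(i) and the lower bound on $N$ give
$$\|\varphi\|^2\le4\|M\|^2\|w_\perp\|^2\le P^{O(1)}\operatorname{Im}G. \tag{13}$$

(i) The $m$ component of the last equation in (12) reads $-i\eta G=1+\varphi_m$. Taking real parts, and using (13) with $|G|\le1/\eta$,
$$1-F(-i)\le|\varphi_m|\le\|Q|m\rangle\|\,\|\varphi\|\le P^{O(1)}\eta^{-1/2}\|Q|m\rangle\| .$$
By Lemma 2(ii) this tends to zero if $2\theta\kappa<\delta$. Now apply (11).

(ii) By (6), with probability tending to one, $|E_{m'}-E_m|\ge D^{-\theta}$ for all $m'\in\mathcal A(m)$ with $|m'\rangle\in K$. This event depends only on $\xi'$. For the other $m'\in\mathcal A(m)$, the diagonal entry of $M$ has imaginary part of modulus at least $\sigma/P$. So (12) gives $|w_{m'}|\le D^\theta|\varphi_{m'}|$ on all of $\mathcal A(m)$.

Applying Lemma 2(iii) to $w$, and then (13), we obtain
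$$|G|^2\le D^{\kappa/(1-\theta)+2\theta+o(1)}\,|G| .$$
For small $\theta$ this gives $F(-i)\le\eta|G|\to0$. Now apply (11). ∎

*Proof of parts (a) and (b) of the Theorem.* It suffices to consider small $\delta$. Part (a) follows from Proposition 2(i).

For (b), take $\delta<\kappa-1$ and $\eta=D^{-\kappa+\delta}$, so that $\eta D\to0$. By (6), almost all the windows $[E_m-\eta,E_m+\eta]$ are disjoint from all the others. By (a), almost all of them contain a level of $H_\Lambda$. There are at most $D$ levels, so almost all windows contain exactly one. Since $W_m\to1$, the corresponding eigenvector has overlap $1-o(1)$ with $|m\rangle$.

Each paired level is displaced by $O(\eta D)=o(1)$ in the unfolded variable (7). Inserting or deleting $o(D)$ points changes only $o(D)$ spacings. Proposition 1 therefore carries over to $H_\Lambda$. ∎

### 2.6 Cross-over scale

Proposition 2(ii) says that the weight of $|m\rangle$ has left a small window around $E_m$. For part (c) we must also exclude unrelated levels from that window. We do so by showing that such a level would have to carry a finite part of the weight of $|m\rangle$.

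*Proof of part (c).* Take $\delta<1$ and $\eta=D^{-\kappa-\delta}$. For each typical $m$ that has a level $\varepsilon$ within $\eta$ of $E_m$, choose a corresponding vector $\psi$ from the eigenbasis. We may discard $o(D)$ values of $m$, in expectation, at each step.

*Step 1: the mean occupations of $\psi$ are those of $m$.* Vary a single $\xi_\alpha$. The eigenvalues $\lambda_i$ of $H_\Lambda-E_m$ can be chosen analytic in $\xi_\alpha$. Almost everywhere, the Hellmann–Feynman formula gives
$$\lambda_i'=\sigma q\,\big(\|a_\alpha\psi^i\|^2-m_\alpha\big).$$
For all but finitely many $x$, the determinant of $H_\Lambda-E_m-x$ is a nonzero polynomial in $\xi_\alpha$ of degree at most $D$. So $\lambda_i(\xi_\alpha)=x$ has at most $D$ solutions $(i,\xi_\alpha)$.

Integrate this count over $|x|\le\eta$. The set of $\xi_\alpha$ for which some $i$ has both $|\lambda_i|\le\eta$ and $|\lambda_i'|\ge\sigma D^{-\delta/2}$ then has measure at most $2\eta D^{1+\delta/2}/\sigma$. This is $O(D^{-\delta/2})$ because $\kappa\ge1$. After a union bound over the modes, we may assume
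$$\big|\,\|a_\alpha\psi\|^2-m_\alpha\big|\le D^{-\delta/2}\quad\text{for all }\alpha. \tag{14}$$
In particular, different $m$ have different, hence orthogonal, vectors $\psi$.

*Step 2: $\psi$ has weight at least $1/2$ on a small set of states.* Any $r$ modes have total momentum at least $r^2/2n$. Thus, for every state in $\Omega$ and every $b\ge1$,
$$\#\{\alpha:m_\alpha\ge b\}\le\sqrt{2nP/b}. \tag{15}$$
It follows that $0\le\Phi\le CB$.

There are at most $D/P^2$ atypical states. By orthogonality, all but $D/P$ of the vectors $\psi$ have weight at most $1/P$ on them. For these vectors, (T4) gives
$$\sum_{m'}|\psi_{m'}|^2\big(\Phi(m)-\Phi(m')\big)\le3B^{2/3}.$$
For every nonzero integer $d$ we have $2^{-d}-1+d\log2\ge\frac16$. Therefore
$$\Phi(m)-\Phi(m')\ge\frac16\sum_{\alpha:\,m'_\alpha\ne m_\alpha}2^{-m_\alpha}-\log2\sum_\alpha2^{-m_\alpha}(m'_\alpha-m_\alpha).$$
By (14), the last term averages to $o(1)$ under the weights $|\psi_{m'}|^2$. By Markov's inequality, at least half the weight of $\psi$ is on states $m'$ for which the first sum is $O(B^{2/3})$.

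Take $b=\frac16\log_2B$. Such an $m'$ differs from $m$ in $O(B^{5/6})$ modes with $m_\alpha<b$. By (15), it differs from $m$ in at most $\zeta B$ modes altogether, where $\zeta=C/\sqrt{\log B}$.

Let $\mathcal B(m)$ be the deterministic set of all states in $\Omega$ that differ from $m$ in at most $\zeta B$ modes. Give each changed mode the weight $\zeta e^{-\beta qm'_\alpha}$, with $\beta=\zeta^{1/4}/T$. Summing over $m'$ yields
$$|\mathcal B(m)|\le\zeta^{-\zeta B}e^{\beta P}\prod_\alpha\Big(1+\zeta\,\mathbf 1_{m_\alpha>0}+\frac{\zeta}{e^{\beta q}-1}\Big).$$
Use $\log(1+x+x')\le x+\sqrt{x'}$, the bound (15), and $\int_0^\infty(e^x-1)^{-1/2}dx=\pi$. The logarithm of the right side is then $O(\zeta^{1/4}B)$. Hence $|\mathcal B(m)|=D^{o(1)}$.

*Step 3: that weight sits on $m$.* The vector $\varphi=(H-\varepsilon)\psi$ lies in $\operatorname{Ran}Q$, and $\varphi_\perp=(H-\varepsilon)\psi_\perp$. By (T1) and (14), $\|\psi_\perp\|^2\le nPD^{-\delta/2}$. With probability tending to one, $\|H\|\le P^{O(1)}$, so Lemma 2(i) gives $\|\varphi\|^2\le D^{-\delta/2+o(1)}$.

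By (6), we may assume that $|E_{m'}-\varepsilon|\ge D^{-\delta/8}$ for every $m'\in\mathcal B(m)\setminus\{m\}$. Since $\psi_{m'}=\varphi_{m'}/(E_{m'}-\varepsilon)$, these states carry weight at most $D^{-\delta/4+o(1)}$. Thus $|\psi_m|^2\ge\frac13$, and so $W_m(\eta)\ge\frac13$. By Proposition 2(ii), this happens for only $o(D)$ values of $m$ in expectation. ∎

Parts (a) and (c) together give the exact exponent. If $\Lambda/\Lambda_*\to\kappa\ge1$, the distance from almost every $E_m$ to the spectrum of $H_\Lambda$ is $D^{-\kappa+o(1)}$. Solving $\Lambda=\Lambda_*$ for $P$ gives the scale $P_*$ of the abstract. For one branch,
$$P_*\sim\frac{\Lambda\log\Lambda}{4\log\log\Lambda},\qquad T_*\sim\Big(\frac{3\Lambda\log\Lambda}{2\pi^2\log\log\Lambda}\Big)^{1/2}.$$

The estimate of [1] is linear in $\Lambda$. Read as an excitation energy, it is too small, since the Poisson law holds at $P=C\Lambda$ for every fixed $C$. Read as the temperature of the boson gas, it lies far above the temperature $T_*$ at which bosonization stops resolving individual levels.

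The $g_4$ computation of [1] gave intermediate statistics at $P=2\Lambda=24$. For the model (1), the statistics on the line $P=2\Lambda$ become exactly Poissonian as $\Lambda\to\infty$. That computation used non-random couplings and omitted the exchange terms, which (1) retains. Our corrections also decay very slowly, so we make no quantitative comparison at such sizes.

## 3 Level spacing statistics of a flat 2D Fermi surface in the $\Lambda$-restricted Hilbert space

### 3.1 Bosonization of the flat Fermi surface

Ref. [1] isolates the effect of the cutoff from that of curvature. We do the same by taking a flat Fermi surface that closes around the Brillouin zone, as in the exactly solvable models of [15].

The orbitals are $(k,p)$, with a transverse momentum $p\in\mathbb Z_n$ and energy $v_Fk$. The Hamiltonian is
$$H=v_F\sum_{k,p}k:\!c_{k,p}^\dagger c_{k,p}\!:+\frac1n\sum_{q>0,\,p}g_{q,p}\,\tilde\rho_{q,p}\tilde\rho_{q,p}^\dagger,\qquad \tilde\rho_{q,p}=\sum_{k,p'}c^\dagger_{k+q,p'+p}c_{k,p'}. \tag{16}$$
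This is a Fermi liquid Hamiltonian of the type considered in [1], with an amplitude that depends only on the momentum transfer. In the fermion basis it contains both diagonal Landau terms and off-diagonal scattering terms. Both have amplitudes $g_{q,p}/n$, so they are of the same order.

A Fourier transform in $p'$ turns the orbitals into $n$ branches, and gives $\tilde\rho_{q,p}=\sqrt{nq}\,a^\dagger_{q,p}$. It leaves the shell $-\Lambda'<k<\Lambda$ unchanged. The particle number of each branch is conserved, and we fix it at its value in the Fermi sea. Then (16) restricted to the shell is $v_FP+H_\Lambda$.

### 3.2 Level spacing statistics

The Theorem allows $n$ to grow with the cutoff. For a square patch it gives the following.

**Corollary.** *Let $n=2\Lambda\to\infty$ and $P/\Lambda\to\infty$, with couplings as in (1), and put*
$$P_*=\frac{\Lambda\log\Lambda}{2\log\log\Lambda}.$$
*If $\limsup P/P_*<1$, the level spacing statistics of (16) in the $\Lambda$-restricted Hilbert space, at fixed $(P,P_\perp)$, are Poissonian. If $P_*\le P\le\Lambda^{5/4}$, then for every $\delta>0$, almost no level predicted by bosonization lies within $D^{-1-\delta}$ of a true level.*

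Indeed, $\Lambda/\Lambda_*\sim P_*/P$ whenever $P=\Lambda^{1+o(1)}$. The first statement follows from part (b). The second follows from part (c), with $\kappa$ arbitrarily close to one.

This establishes, for a flat Fermi surface, the Poisson statistics that [1] observed with comparable diagonal and off-diagonal interactions. Here their origin is that almost all eigenvectors remain boson states.

## 4 Conclusion

We have proved that chiral fermions with generic $g_4$ interactions keep Poisson statistics in the $\Lambda$-restricted Hilbert space up to $P_*=\Lambda\log(n\Lambda)/(4\log\log\Lambda)$, in one and two dimensions. We have also proved that $P_*$ is the threshold for bosonization to give individual levels with an error exponentially smaller than their spacing.

We have not proved that the Poisson law fails above $P_*$, although we expect it to. Heuristically, the states containing a boson of momentum of order $\Lambda$ are strongly mixed by the cutoff, and their number is $D^{1-o(1)}$. If they act as a bath, a typical boson state should hybridize with them once $D^{-P_*/P}$ exceeds their spacing, that is, for $P>P_*$. This resembles the avalanche criterion discussed in [9]. A proof of level repulsion in that regime remains open, as do the cases of $g_2$ interactions, of a curved Fermi surface, and of non-random couplings.
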